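\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\polylog}{\mathrm{polylog}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Open Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Tight Pass-Space Tradeoffs for Finding a Missing Item Deterministically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much space a deterministic $p$-pass algorithm needs to find an element of $[U]$ that is missing from a stream of $n$ items. For all $U>n$ and $p\le\log n$, the answer is $(n/\log U)^{1/p}+n^{1/(p+1)}$ up to a factor of $\polylog(n)$. In particular, when $U=2n$:
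\begin{itemize}
\item One pass and $O(\log n)$ space suffice for a randomized algorithm that never errs and gives up with probability at most $1/2$;
\item A deterministic algorithm with space $S\ge\log n$ needs $\Omega(\log n/\log S)$ passes, which is optimal for $\log^2n\le S\le n$.
\end{itemize}
This answers a question of Tarui from 2007, who asked whether a constant number of passes suffices in logarithmic space.

Neither a fixed hard distribution nor a reduction from a communication game with few players can give this bound. We instead let the distribution depend on the algorithm, following an idea of Yu and Zhan, and choose it anew for every block of the stream in every pass.

The same proof shows that the method of conditional expectations is essentially optimal for every non-trivial problem that is solved by a union bound over the stream, such as two-coloring a hypergraph with few edges. It also gives a superlinear time lower bound for deterministic oblivious branching programs.
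\end{abstract}

\section{Introduction}

Many objects are easy to find at random: each piece of the input rules out a few candidates, and most candidates survive. A streaming algorithm can guess a candidate and check it in one pass. The usual way to remove the randomness is the method of conditional expectations. It divides the candidates into groups, counts the violations in each group, and recurses into the best one, paying one pass for each level of the recursion. It is natural to ask whether these passes are needed. The simplest test case is the following.

\begin{definition}
Let $U>n\ge2$. In the \textsc{$(n,U)$-MissingItem} problem, the input is a stream $(x_1,\ldots,x_n)\in[U]^n$, in which repetitions are allowed. The output is any $y\in[U]$ that differs from all the $x_i$.
\end{definition}

Muthukrishnan \cite{Mut05} asked about the number of passes for the dual problem of finding a duplicate. Tarui \cite{Tar07} treated both problems in the extreme case where the stream length and the universe size differ by one. He proved that $p$ deterministic passes need space $\Omega(n^{1/(2p-1)})$, and that $O(\log n)$ space needs $\Omega(\log n/\log\log n)$ passes. The argument gives nothing once a constant fraction of the universe is missing, which is the case where random guessing works. Among the questions he left open is this one:

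\begin{quote}\emph{
Can a deterministic algorithm with $O(\log n)$ space solve \textsc{$(n,2n)$-MissingItem} in a constant number of passes?}
\end{quote}

The complexity of one pass is now well understood for every $U$ \cite{Sto23,CS24}. For $U=2n$, however, we know of no earlier result that rules out even two passes with $O(\log n)$ space. We answer the question in the negative, and determine the tradeoff for all universe sizes.

\begin{theorem}\label{thm:main}
Let $\Phi=(n/\log U)^{1/p}+n^{1/(p+1)}$. For $1\le p\le\log n$, there is a deterministic $p$-pass algorithm for \textsc{$(n,U)$-MissingItem} with space $O(\Phi\log^2n)$. Conversely, for every $p\ge1$, a deterministic $p$-pass algorithm with space $S$ that solves the problem must satisfy
\[
n<5\min\{S,\log U\}\cdot(2pS)^p,\qquad\text{and hence}\qquad S\ge\frac{\Phi}{20p}.
\]
\end{theorem}

The proof is in Section~\ref{sec:stream}. For $S\ge\log n$ the theorem gives $p=\Omega(\log n/\log S)$, however large the universe is. Thus polylogarithmic space needs $\Omega(\log n/\log\log n)$ passes. For $U=n+1$ and constant $p$, it also raises Tarui's exponent from $1/(2p-1)$ to the optimal $1/p$.

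Two standard approaches fail for $U=2n$. The first is to fix a hard distribution. Under any distribution on streams, some list of $t$ candidates contains a missing item with probability at least $1-2^{-t}$, and this list can be checked in one pass with $t$ bits. The second is to divide the stream among a few players, as in Tarui's proof. We show in Proposition~\ref{prop:players} that $k$ players can solve the problem in two rounds with messages of $O(k^3\log n)$ bits.

Yu and Zhan \cite{YZ23} met the first obstacle when they separated randomized from deterministic time-space tradeoffs. Their idea was to choose the input distribution after looking at the deterministic program, and only then to apply the counting argument of Borodin and Cook \cite{BC82}. In that argument, a claim that many elements do not occur is so unlikely to survive a few independent random values that a factor $2^S$ for the memory state cannot rescue it. We use this idea repeatedly:

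\begin{enumerate}
\item Feed a block of the stream with items drawn from a distribution $\mu$, and fix the most likely state at the end of the block. By the counting argument, the elements that this state certifies to be absent from the block have small measure under $\mu$.
\item Before the next block, move the weight of $\mu$ toward the elements just certified. After the whole pass, \emph{every} element can still be made to appear in almost every block.
\item Treat each block as a single item, group these items into larger blocks, and do the same for the next pass.
\end{enumerate}

Each pass shortens the stream by a factor of $O(pS)$. If enough blocks remain after the last pass, then the output is fixed while some block can still be made to contain it.

\begin{remark}
The lower bound holds for non-uniform algorithms. For $\log^2n\le S\le n$, Lemma~\ref{lem:count} matches it with $O(\log n/\log S)$ passes. For $S=\Theta(\log n)$, a factor of $\log\log n$ remains between our bound and binary search. Tarui also asked the corresponding question for duplicates, which we do not address.
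\end{remark}

\subsection{Other Problems and Other Models}

The lower bound uses only one property of the problem: each possible answer can be refuted by a single item.

\begin{definition}
An \emph{avoidance problem} consists of a length $n$, finite sets $\Sigma$ of items and $Y$ of answers, and a set $K(a)\subseteq Y$ of answers \emph{forbidden} by each item $a\in\Sigma$. We require that every answer is forbidden by some item. On input $(x_1,\ldots,x_n)\in\Sigma^n$, the task is to output some $y\notin\bigcup_iK(x_i)$. The problem is \emph{sparse} if there is a distribution $\rho$ on $Y$ with $\rho(K(a))\le1/(2n)$ for every $a\in\Sigma$.
\end{definition}

The requirement only excludes problems for which one fixed answer is always correct. Sparsity says that a union bound proves a random answer correct with probability at least $1/2$. It turns out that all such problems have essentially the same tradeoff.

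\begin{theorem}\label{thm:general}
Consider a sparse avoidance problem, and let $m=n\log|\Sigma|$. It has a zero-error randomized one-pass algorithm with space $O(\log m)$, and a deterministic $p$-pass algorithm with space $O(m^{1/p}\log m)$. On the other hand, any deterministic $p$-pass algorithm for it has space
\[
S\ge\frac1{2p}\left(\frac{n}{5\log|Y|}\right)^{1/p}.
\]
\end{theorem}

Two classical examples are to two-color a $k$-uniform hypergraph given as a stream of $2^{k-2}$ edges, and to satisfy a $k$-CNF formula given as a stream of $2^{k-1}$ clauses. Here repetitions are allowed, and the number $v$ of vertices or variables satisfies $2k\le v\le\mathrm{poly}(k)$. Both problems are sparse with $\rho$ uniform. Therefore, for $p\le k$, both have deterministic $p$-pass space complexity $2^{k/p}$ up to a factor of $\mathrm{poly}(k)$. With $\mathrm{poly}(k)$ space they need $\Omega(k/\log k)$ passes.

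The argument also extends to programs that read the input in an arbitrary fixed order, which is the model of \cite{YZ23}.

\begin{theorem}\label{thm:oblivious}
Any deterministic oblivious branching program with space $S\ge\log n$ and time $T$ that solves an avoidance problem of length $n$ must satisfy
\[
T=\Omega\left(n\left(\frac{\log n}{\log S}\right)^{1/3}\right).
\]
\end{theorem}

The separation in \cite{YZ23} is polynomial and holds for a total function, but it relies on a long output. Theorem~\ref{thm:oblivious} gives a much smaller separation for a search problem whose output has $O(\log n)$ bits, since \textsc{$(n,2n)$-MissingItem} takes linear time with randomness. We do not know whether the exponent $1/3$ can be improved.

\begin{problem}
Does \textsc{$(n,2n)$-MissingItem} require time $\Omega(n\log n/\log S)$ on deterministic branching programs with space $S\ge\log n$, oblivious or not?
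\end{problem}

\subsection{Related Works}

\paragraph{Missing Items in One Pass.}
Stoeckl \cite{Sto23} determined the deterministic one-pass complexity up to logarithmic factors, so the case $p=1$ of Theorem~\ref{thm:main} is his. The last pass of the algorithm in Lemma~\ref{lem:large} is also essentially his one-pass algorithm. Robust and pseudo-deterministic one-pass algorithms are studied in \cite{CGS22,Sto23,CS24}.

\paragraph{Deterministic Coloring of Streams.}
One-pass deterministic lower bounds are known for two-coloring hypergraphs \cite{RSV15}, for coloring graphs \cite{ACK22}, and for coloring hypergraphs of bounded degree \cite{CPSS26}. The proofs in \cite{ACK22,Sto23,CPSS26} also build the input block by block, aiming each block at what the algorithm still knows to be absent. Step 1 above is of this kind. Those proofs end once each answer has been refuted in \emph{some} block, which leaves nothing to use in a second pass. The new ingredient here is an invariant that can be iterated: each answer remains refutable in \emph{most} blocks. We maintain it with the multiplicative weights rule \cite{LW94}.

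\paragraph{Multi-Pass Lower Bounds.}
Removing one pass at a time goes back to Munro and Paterson \cite{MP80}, and was developed into a general method by Guha and McGregor \cite{GM08}. The latter proved a bound of about $n^{1/p}$ for finding the \emph{smallest} missing element. Their bound holds for randomized algorithms, and so cannot extend to finding an arbitrary missing element when $U=2n$. Gopalan and Radhakrishnan \cite{GR09} showed that, with randomness, a duplicate can be found in one pass and polylogarithmic space.

\section{Preliminaries}

We write $[n]$ for $\{1,\ldots,n\}$. Logarithms are to base two, and space bounds are positive integers.

\paragraph{Branching Programs.}
A deterministic \emph{oblivious branching program} on $\Sigma^n$ with time $T$ has a fixed query sequence $i_1,\ldots,i_T\in[n]$ and layers of states numbered $0,\ldots,T$. Layer $0$ holds a single start state. The state in layer $t$ is a function of the state in layer $t-1$ and of $x_{i_t}$, and this function may depend on $t$. Each state in the last layer is labeled with an answer. The program has \emph{space} $S$ if every layer has at most $2^S$ states.

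\paragraph{Streaming Algorithms.}
A deterministic \emph{$p$-pass algorithm} is an oblivious branching program whose query sequence is $1,\ldots,n$ repeated $p$ times. A randomized algorithm is a distribution over deterministic ones. It has \emph{zero error} if it never gives a wrong answer and gives up with probability at most $1/2$. Our algorithms for \textsc{MissingItem} are uniform, apart from the size of the input being known. Those in Theorem~\ref{thm:general} have a list of answers hardwired.

\section{The Tradeoff for Streaming Algorithms}\label{sec:stream}

We prove the upper bounds of Theorems~\ref{thm:main} and~\ref{thm:general} in Section~\ref{sec:upper}, and their lower bounds in Section~\ref{sec:lower}.

\subsection{Upper Bounds}\label{sec:upper}

The first lemma is the method of conditional expectations \cite{ES73}, with many branches examined in each pass.

\begin{lemma}\label{lem:count}
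Suppose an avoidance problem has a list of answers $y_1,\ldots,y_m$, with $m\ge2$, such that every item forbids fewer than $m/n$ entries of the list. Then it has a deterministic $p$-pass algorithm with space $O(m^{1/p}\log m)$.
\end{lemma}
\begin{proof}
For an interval $J\subseteq[m]$, let $c(J)$ be the number of pairs $(i,j)\in[n]\times J$ with $y_j\in K(x_i)$. The algorithm maintains an interval $J$ with $c(J)<|J|$, starting from $[m]$. Let $b=\lceil m^{1/p}\rceil$. In pass $r$, it divides $J$ into at most $b$ intervals of length at most $b^{p-r}$ and computes $c$ on each of them. Since $c$ is additive, one of these intervals satisfies the same inequality, and it becomes the new $J$. After $p$ passes we have $J=\{j\}$ and $c(J)=0$, so $y_j$ is correct. The algorithm stores $J$ and $b$ counters, each smaller than $m$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:general}]
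Draw $m'=\lceil24n\ln(2|\Sigma|)\rceil=O(m)$ answers independently from $\rho$. By the Chernoff bound, a given item forbids at least $3m'/(4n)$ of them with probability at most $e^{-m'/(24n)}\le1/(2|\Sigma|)$. Hence there is a list for which this happens for no item, and Lemma~\ref{lem:count} applies to it. Moreover, on every input at least a quarter of this list is correct. The randomized algorithm checks three random entries in one pass, and gives up with probability at most $(3/4)^3<1/2$.
\end{proof}

A very large universe saves one pass's worth of the exponent.

\begin{lemma}\label{lem:large}
For $p\le\log n$, \textsc{$(n,U)$-MissingItem} has a deterministic $p$-pass algorithm with space $O(\Phi\log^2n)$.
\end{lemma}
\begin{proof}
Let $z=\log U/\log(n+1)$. If $z<3$, apply Lemma~\ref{lem:count} to the list $1,\ldots,n+1$. The space is $O(n^{1/p}\log n)$, which is $O(\Phi\log^2n)$ because $\log U=O(\log n)$. Otherwise, set
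\[
t=\min\left\{\lfloor z\rfloor-2,\ \lceil n^{1/(p+1)}\rceil\right\},\qquad b=\lceil(n/t)^{1/p}\rceil .
\]
Then $b\le n$ and $b^{p-1}\le2^pn\le n^2$, so $b^{p-1}(b+1)^t\le(n+1)^{t+2}\le U$. Identify a subset of $[U]$ with $[b]^{p-1}\times[b+1]^t$, and ignore all items outside this subset.

In each pass $r<p$, choose the $r$-th coordinate of the answer to be a least frequent value among the items that agree with the coordinates chosen so far. After these passes, at most $n/b^{p-1}\le tb$ items agree with all the chosen coordinates. In the last pass, group these items as they arrive into $t$ batches of at most $b$ items. For the $i$-th batch, choose coordinate $p-1+i$ of the answer to be a value in $[b+1]$ that no item of the batch has in that coordinate. The resulting answer differs from every item.

The space is $O((b+t)\log n)$. We have $t=O(\Phi)$. Since $\lfloor z\rfloor-2\ge z/4$, we also have $t\ge\min\{z/4,n^{1/(p+1)}\}$, which gives $b=O(\Phi\log n)$.
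\end{proof}

\subsection{Deterministic Lower Bound}\label{sec:lower}

We first isolate the property of the query sequence that the proof needs, so that it can be reused in Section~\ref{sec:oblivious}.

\begin{definition}
A \emph{$(p,B,R)$-hierarchy} for a query sequence consists of a division of $[T]$ into consecutive intervals $I_1,\ldots,I_p$, called \emph{phases}, a set of positions $X\subseteq[n]$, and partitions $\cP_0,\ldots,\cP_p$ of $X$, such that:
\begin{itemize}
\item The parts of $\cP_0$ are singletons, and $\cP_p$ has $R$ parts. For $j\ge1$, every part of $\cP_j$ is the union of $B$ parts of $\cP_{j-1}$, called its \emph{children}.
\item For $j\ge1$, phase $I_j$ can be cut into consecutive intervals, called \emph{stages}, one for each part of $\cP_j$ in some order, so that the only positions of $X$ queried in a stage are those of its own part.
\end{itemize}
\end{definition}

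\begin{lemma}\label{lem:key}
Suppose the query sequence of a deterministic oblivious branching program with space $S$ has a $(p,B,R)$-hierarchy with $B\ge2pS$ and $R>4\min\{S,\log|Y|\}$. Then the program does not solve the avoidance problem.
\end{lemma}
\begin{proof}
Let $Y_0\subseteq Y$ be the set of labels in the last layer, and let $\lambda=\log|Y_0|\le\min\{S,\log|Y|\}$. Fix the items outside $X$ arbitrarily. For a set of positions $P$, we say that $z\in\Sigma^P$ \emph{refutes} an answer $y$ if some item of $z$ forbids $y$. A family $F\subseteq\Sigma^P$ \emph{covers} $y$ if some member of $F$ refutes $y$. Define
\[
c_0=1,\qquad c_j=c_{j-1}-\frac SB-\frac{\lambda}{|\cP_j|}\quad(1\le j\le p).
\]
By induction on $j=0,\ldots,p$, we construct a state $v_j$ and non-empty families $F_P\subseteq\Sigma^P$ for $P\in\cP_j$ with the following properties:
\begin{enumerate}
\item[(a)] Every input whose restriction to each $P\in\cP_j$ lies in $F_P$ is in state $v_j$ after $j$ phases.
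\item[(b)] Every $y\in Y_0$ is covered by $F_P$ for at least $c_j|\cP_j|$ parts $P\in\cP_j$.
\end{enumerate}
For $j=0$, take the start state and $F_P=\Sigma^P$. Property (b) holds because every answer is forbidden by some item.

Now let $j\ge1$, and let $P_1,\ldots,P_m$ be the parts of $\cP_j$ in the order of their stages. We go through the stages in turn. We keep a current state, initially $u_0=v_{j-1}$, and a positive weight for each $y\in Y_0$, initially $w_0(y)=1$.

\paragraph{The distribution for one stage.}
Consider stage $k$. Let $Q_1,\ldots,Q_B$ be the children of $P_k$, and let $H_b\subseteq Y_0$ be the set of answers covered by $F_{Q_b}$. For each $b\in[B]$ and $y\in Y_0$, fix a member $z_b(y)\in F_{Q_b}$, chosen so that it refutes $y$ whenever $y\in H_b$. Let $\mu$ be the distribution on $Y_0$ proportional to $w_{k-1}$. Draw $y_1,\ldots,y_B$ independently from $\mu$, and put
\[
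Z=(z_1(y_1),\ldots,z_B(y_B))\in F_{Q_1}\times\cdots\times F_{Q_B}.
\]
The stage queries only positions in $P_k$ and fixed positions. Therefore, starting from $u_{k-1}$, the state at the end of the stage is determined by the content of $P_k$. Choose a state $u_k$ that is reached on $Z$ with probability at least $2^{-S}$. Let $F_{P_k}$ consist of all members of $F_{Q_1}\times\cdots\times F_{Q_B}$ that lead from $u_{k-1}$ to $u_k$.

\paragraph{The counting argument.}
Let $M\subseteq Y_0$ be the set of answers not covered by $F_{P_k}$, and define
\[
f_k(y)=\frac{|\{b:y\in H_b\}|}{B},\qquad
\ell_k(y)=\begin{cases}f_k(y)&\text{if }y\in M,\\0&\text{otherwise.}\end{cases}
\]
If $y_b\in M\cap H_b$ for some $b$, then $Z$ refutes an answer in $M$, and so $Z\notin F_{P_k}$. By independence,
\begin{equation}\label{eq:count}
2^{-S}\le\Pr[Z\in F_{P_k}]\le\prod_{b=1}^B\bigl(1-\mu(M\cap H_b)\bigr)
\le\exp\Bigl(-B\E_{y\sim\mu}[\ell_k(y)]\Bigr).
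\end{equation}
Hence $\E_{y\sim\mu}[\ell_k(y)]\le(S\ln2)/B$.

\paragraph{Updating the weights.}
Set $w_k(y)=w_{k-1}(y)(1+\ell_k(y))$. By \eqref{eq:count}, this multiplies the total weight by
\[
1+\E_{y\sim\mu}[\ell_k(y)]\le2^{S/B}.
\]
The total weight starts at $2^\lambda$, and $2^\ell\le1+\ell$ for $\ell\in[0,1]$. After all $m$ stages, every $y\in Y_0$ therefore satisfies
\begin{equation}\label{eq:weights}
2^{\sum_k\ell_k(y)}\le w_m(y)\le2^{\lambda+mS/B}.
\end{equation}

Let $v_j=u_m$. An input drawn from the new families is also drawn from the old ones, so it begins phase $j$ in state $u_0$. It then visits $u_1,\ldots,u_m$, which proves (a).

For (b), note that $f_k(y)-\ell_k(y)$ is at most $1$, and is $0$ when $F_{P_k}$ does not cover $y$. Also, $\sum_kf_k(y)\ge c_{j-1}m$ by the induction hypothesis. By \eqref{eq:weights}, the number of new families that cover $y$ is at least
\[
\sum_{k=1}^m\bigl(f_k(y)-\ell_k(y)\bigr)\ge c_{j-1}m-\frac{mS}{B}-\lambda=c_jm.
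\]
This completes the induction.

\paragraph{The last phase.}
Since $|\cP_j|=RB^{p-j}$ and $B\ge2$, we have
\[
c_p\ge1-\frac{pS}{B}-\frac{2\lambda}{R}>0.
\]
The state $v_p$ lies in the last layer. Let $y^*\in Y_0$ be its label. By (b), some $F_P$ with $P\in\cP_p$ has a member that refutes $y^*$. Complete this member to an input by taking any member of each of the other families. By (a), the program outputs $y^*$ on this input, and this answer is wrong.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:general}]
Consider a correct $p$-pass algorithm for an avoidance problem. Then $|Y|\ge2$, so $L=\min\{S,\log|Y|\}$ is at least $1$. Put $B=2pS$ and $R=\lfloor4L\rfloor+1\le5L$.

Suppose $n\ge RB^p$. Take the passes as phases, let $X=[RB^p]$, and let $\cP_j$ divide $X$ into intervals of length $B^j$. This is a $(p,B,R)$-hierarchy, contradicting Lemma~\ref{lem:key}. Hence
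\[
n<5\min\{S,\log|Y|\}\cdot(2pS)^p,
\]
which gives the bound in Theorem~\ref{thm:general}.

\textsc{$(n,U)$-MissingItem} is the avoidance problem with $\Sigma=Y=[U]$ and $K(a)=\{a\}$. For it, the inequality gives both $2pS>(n/(5\log U))^{1/p}$ and $2pS>(n/5)^{1/(p+1)}$. Thus $2pS\ge\Phi/10$.
\end{proof}

\section{Beyond Sequential Passes}

In this section we consider two models that are stronger than streaming. A weaker form of the lower bound survives when the input is read in an arbitrary fixed order. The bound disappears when memory is charged at only a few points of the stream.

\subsection{Oblivious Branching Programs}\label{sec:oblivious}

We show that every short query sequence has a hierarchy. Restricting to a set of positions on which the sequence is well organized is in the spirit of Alon and Maass \cite{AM88}.

\begin{lemma}\label{lem:hierarchy}
Let $q\ge1$, $B\ge2$ and $R\ge1$ be integers, and put $D=2RB^q$ and $k=D^{q+2}$. Suppose $n\ge(2qk)^q$, and at least $n/2$ positions are queried at least once and at most $q$ times. Then the query sequence has a $(p,B,R)$-hierarchy for some $p\le q$.
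\end{lemma}
\begin{proof}
We first choose the phases, and then build the partitions from the top down.

\paragraph{Choosing the phases.}
We maintain a division of $[T]$ into phases and a set $W$ of positions. Each position of $W$ is queried at most $q$ times in total, and at least once in every phase. Initially there is one phase and $|W|\ge n/2$.

Let $d=\lceil|W|/k\rceil$. For a phase $I$, list $W$ as $e_1,e_2,\ldots$ in the order of first queries within $I$. Call $e_a$ \emph{long in $I$} if $a+d\le|W|$ and $e_a$ is queried in $I$ after the first query to $e_{a+d}$ in $I$.

Suppose more than $|W|/(2q)$ positions are long in some phase $I$. Consider the cuts of $I$ just before the first query to $e_c$, for $2\le c\le|W|$ and $c\equiv1\pmod d$. There are fewer than $k$ such cuts. For a long position $e_a$, one of these indices satisfies $a<c\le a+d$, and $e_a$ is queried on both sides of that cut. Hence some cut has at least $|W|/(2qk)$ positions queried on both sides. Divide $I$ at this cut, keep only these positions in $W$, and recompute $d$.

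There can never be more than $q$ phases, so this process stops with phases $I_1,\ldots,I_p$, where $p\le q$. At that point
\[
|W|\ge\frac{n}{2(2qk)^{q-1}}\ge k,
\]
and so $d\le2|W|/k$. Let $W'\subseteq W$ consist of the positions that are long in no phase. Then
\[
|W'|\ge|W|/2\ge dk/4\ge RdD^p.
\]

\paragraph{Building the partitions.}
Choose $R$ disjoint subsets of $W'$ of size $dD^p$, and call them the sets of level $p$. Suppose that for some $j\ge1$ we have $m=RB^{p-j}$ disjoint sets of level $j$, each of size $dD^j$. Let $t=2BdD^{j-1}$. By the choice of $D$, each set has at least $mt$ elements.

Scan the list of $W$ for phase $I_j$ and cut it into segments as follows. As soon as the current segment contains $t$ elements of some set that has no segment yet, assign the segment to that set and begin a new one. A segment uses up at most $t$ elements of each set that is still waiting. Therefore all $m$ sets receive a segment.

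Shrink each set to its elements in its own segment, and then delete those among the last $d$ entries of the segment. At least $t-d\ge BdD^{j-1}$ elements remain. None of them is long in $I_j$, so all their queries in $I_j$ come before the first query to any later segment. Cutting $I_j$ just before the first query to each segment after the first thus gives $m$ stages, each of which queries only one of the shrunken sets. Finally, choose $B$ disjoint subsets of size $dD^{j-1}$ inside each shrunken set. These are the sets of level $j-1$.

When level $0$ is reached, form $X$ by taking one position from each set of level $0$. Let $\cP_j$ consist of the intersections of $X$ with the sets of level $j$. Passing to subsets preserves the stages found above, so this is a $(p,B,R)$-hierarchy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
A correct program queries every position, since an unread item could be changed to forbid the output. Hence $T\ge n$, and $q=\lceil2T/n\rceil$ is at most $3T/n$. At least $n/2$ positions are queried at most $q$ times.

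Take $B=2qS$ and $R=5S$. By Lemma~\ref{lem:key}, there is no $(p,B,R)$-hierarchy with $p\le q$. Lemma~\ref{lem:hierarchy} then gives $n<(2qk)^q$, where $k=(10S(2qS)^q)^{q+2}$. Taking logarithms,
\[
\log n=O\bigl(q^3\log(2qS)\bigr).
\]
If $q\le S$, this gives $q=\Omega((\log n/\log S)^{1/3})$. Otherwise $q>S\ge\log n$, and the same bound holds.
\end{proof}

\subsection{Communication Games with Few Players}

In the \emph{$k$-player game}, the stream is cut into $k$ consecutive pieces, and player $i$ holds the $i$-th piece. In each round the players speak in order, each sending one message to the next, and player $k$ sends to player $1$ between rounds. Player $k$ gives the answer at the end of the last round. A $p$-pass algorithm with space $S$ yields a $p$-round protocol with $S$-bit messages.

The next proposition shows that a reduction from this game with $k=\polylog(n)$ cannot rule out even two passes with polylogarithmic space. Its proof adapts the sampler argument that Goldreich and Zuckerman \cite{GZ11} used to place $\mathsf{BPP}$ in the polynomial hierarchy.

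\begin{proposition}\label{prop:players}
The $k$-player game for \textsc{$(n,2n)$-MissingItem} has a deterministic two-round protocol with messages of $O(k^3\log n)$ bits.
\end{proposition}
\begin{proof}
Let $U=2n$ and $D=\lfloor8k^2\ln(2U^k)\rfloor+1$. For every seed $\sigma\in[U]^k$, draw a list of $D$ independent uniform elements of $[U]$. Call $\sigma$ \emph{bad} for a set $A\subseteq[U]$ if more than a fraction $|A|/U+1/(4k)$ of its list lies in $A$. By Hoeffding's inequality this has probability at most $e^{-D/(8k^2)}$, independently for different seeds. The probability that some $A$ has at least $U$ bad seeds is thus at most
\[
2^U\cdot U^{kU}\cdot e^{-UD/(8k^2)}<1.
\]
Fix the lists so that every $A$ has fewer than $U$ bad seeds.

Let $A_i$ be the set of items held by player $i$. In the first round, player $i$ appends to the message a value $\sigma_i\in[U]$ that is not the $i$-th coordinate of any seed bad for $A_i$. The resulting seed $\sigma=(\sigma_1,\ldots,\sigma_k)$ is bad for none of the $A_i$. Hence the fraction of its list that occurs in the stream is at most
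\[
\sum_{i=1}^k\left(\frac{|A_i|}{U}+\frac1{4k}\right)\le\frac34.
\]
In the second round, the players pass along $\sigma$ and $D$ bits that mark the entries of the list they have seen. Player $k$ outputs an unmarked entry.
\end{proof}

\end{document}
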